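\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry}
\usepackage[mathscr]{eucal}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
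\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathcal{T}or}
\newcommand{\RHom}{\mathcal{RH}om}

\title{The Ext algebra of an arbitrary cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a local complete intersection $X$ of codimension $d$ in $Y$, in characteristic zero, we present the derived Ext algebra of $\cO_X$ over $\cO_Y$ by generators and relations, assuming neither tameness, nor splitting, nor formality. The generators live on the formal neighbourhood of order $\lceil d/2\rceil$, the relations on that of order $2\lceil d/2\rceil$, and the $A_\infty$ structure up to arity $n$ on that of order $n\lceil d/2\rceil$. These orders are optimal for all $d$ and $n$. In every even codimension $d$, we construct two embeddings that agree to order $d-1$ and have non-isomorphic Ext algebras. For a tame quantized cycle, Calaque and Grivaux identified the derived Ext algebra with the universal enveloping algebra of $\rN_{X/Y}[-1]$; we extend this identification to singular spaces and to characteristic greater than $d+1$.
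\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The tame case}

Let $X$ be a smooth closed subvariety of a smooth variety $Y$ in characteristic zero, with normal bundle $\rN$. When $X$ is the diagonal of $X\times X$, the Atiyah class makes $\rN[-1]=\rT_X[-1]$ a Lie algebra object, whose universal enveloping algebra is the Hochschild cochain complex. This is due to Kapranov \cite{Kap}, Markarian \cite{Mar} and Ramadoss \cite{Ram}.

Calaque and Grivaux \cite{CG} extended this picture to a class of embeddings singled out by Yu \cite{Yu}. Write $X^{(k)}$ for the $k$-th formal neighbourhood of $X$, put $X^{(\infty)}=Y$, and consider the Yoneda algebras
\[
\sA^{(k)}=\Ext^*_{X^{(k)}}(\cO_X,\cO_X),\qquad \sA^{(0)}\to\sA^{(1)}\to\cdots\to\sA^{(\infty)}.
\]
A \emph{quantization} of $X$ is a retraction $\sigma\colon X^{(1)}\to X$ (\emph{see} \cite{G1}). It is \emph{tame} if $\sigma^*\rN$ extends to a vector bundle on $X^{(2)}$. In the tame case, \cite[Theorem 1]{CG} states that the morphism
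\[
\rT(\rN[-1])\simeq\sigma_*\RHom_{\cO_{X^{(1)}}}(\cO_X,\cO_X)\longrightarrow\RHom_{\cO_Y}(\cO_X,\cO_X)
\]
identifies its target with the enveloping algebra of $\rN[-1]$. The relations of this algebra already hold on $X^{(2)}$, so that $\sA^{(2)}\to\sA^{(\infty)}$ has a canonical section \cite[\S6.4]{CG}. Thus the generators come from the first neighbourhood, and the relations from the second.

\subsection{More general embeddings: arbitrary cycles}

A general embedding has no quantization, and Arinkin and C\u{a}ld\u{a}raru \cite{AC} showed that its derived self-intersection need not be formal. Calaque, C\u{a}ld\u{a}raru and Tu \cite{CCT} describe the derived Ext algebra of any smooth embedding as the enveloping algebra of a dg Lie algebroid, but this algebroid encodes the entire formal neighbourhood. The first neighbourhood of a general embedding is studied in \cite{G2,G3}, and the functoriality of the quantized theory in \cite{Hu}. We ask whether a presentation of finite order exists for every embedding, and what its order is.

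From now on, $Y$ is a locally noetherian scheme over a field $\mathbf k$, or a complex analytic space. A \emph{cycle} of codimension $d\geq1$ is a closed subspace $X$ whose ideal $\cI$ is locally generated by a regular sequence of length $d$. Both $X$ and $Y$ may be singular. We denote by $\rD(X)$ the derived category of all $\cO_X$-modules, and omit push-forwards by closed embeddings.

The Yoneda product is not $\cO_X$-bilinear in general. As in \cite{CCT}, we therefore regard derived Ext algebras as monads, that is, as algebra objects among endofunctors of $\rD(X)$:
\[
\cU^{(k)}=j_k^!\,j_{k*}=\RHom_{\cO_{X^{(k)}}}(\cO_X,-),\qquad j_k\colon X\hookrightarrow X^{(k)}.
\]
We write $E^{(k)}$ for the dg algebra $\mathrm{RHom}_{X^{(k)}}(\cO_X,\cO_X)$, whose cohomology is $\sA^{(k)}$. Finally, $e$ denotes the integer given by any applicable line of the following table.
\medskip
\begin{center}
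\begin{tabular}{|c|c|c|}
\hline
cycle & characteristic & $e$\\
\hline
arbitrary & arbitrary & $d$\\
\hline
arbitrary & zero & $\lceil d/2\rceil$\\
\hline
quantized & zero & $1$\\
\hline
\end{tabular}
\end{center}

\subsection{The principal results}

Our first result gives the presentation for all cycles. It also covers the higher products: an $A_n$-section is a section that satisfies the equations of an $A_\infty$ morphism up to arity $n$ (Definition \ref{defsec}).

\begin{maintheorem}\label{main}
Let $X$ be a cycle in $Y$.
\begin{enumerate}
\item[(i)] For all $\cF,\cG$ in $\rD(X)$, the map $\Hom_{X^{(e)}}(\cF,\cG)\to\Hom_Y(\cF,\cG)$ is onto. For all $k\geq0$, an element of $\Hom_{X^{(k)}}(\cF,\cG)$ that vanishes on $Y$ already vanishes on $X^{(k+e)}$.
\item[(ii)] The morphism $\cU^{(e)}\to\cU^{(2e)}$ factors uniquely as
\[
\cU^{(e)}\longrightarrow\cU^{(\infty)}\xrightarrow{\ s\ }\cU^{(2e)}.
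\]
The map $s$ is an algebra morphism and a section of $\cU^{(2e)}\to\cU^{(\infty)}$. In particular, there is a canonical isomorphism of graded algebras
\[
\Ext^*_Y(\cO_X,\cO_X)\simeq\mathrm{Im}\big(\sA^{(e)}\to\sA^{(2e)}\big).
\]
\item[(iii)] For every $n\geq1$, the morphism $E^{(ne)}\to E^{(\infty)}$ has an $A_n$-section.
\end{enumerate}
\end{maintheorem}

By (ii), algebra morphisms out of $\cU^{(\infty)}$ are exactly the algebra morphisms out of $\cU^{(e)}$ that extend to $\cU^{(2e)}$. This replaces the universal property of the enveloping algebra. The second result says that, in characteristic zero, none of these orders can be lowered for arbitrary cycles.

\begin{maintheorem}\label{sharp}
Let $d\geq 1$.
\begin{enumerate}
\item[(i)] For every $n\geq1$, there is a smooth projective complex variety, embedded with codimension $d$ in a smooth variety, such that $E^{(k)}\to E^{(\infty)}$ has no $A_n$-section for $k<n\lceil d/2\rceil$. For $n=1$ this means that $\sA^{(k)}\to\sA^{(\infty)}$ is not onto, and for $n=2$ that it has no multiplicative section.
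\item[(ii)] If $d$ is even, some smooth projective complex variety has two embeddings of codimension $d$ in smooth varieties, whose neighbourhoods of order $d-1$ are isomorphic and whose Ext algebras are not isomorphic as $\CC$-algebras.
\end{enumerate}
\end{maintheorem}

Hence the presentation by the first two neighbourhoods holds for all smooth cycles of codimension $d$ in characteristic zero if and only if $d\leq2$. Lastly, we show that the explicit form of the relations in the tame case needs neither smoothness nor characteristic zero. As in \cite{CG}, the superscripts $\ell$ and $r$ indicate which variable is derived.

\begin{maintheorem}\label{tame}
Let $(X,\sigma)$ be a tame quantized cycle of codimension $d$, and assume that $(d+1)!$ is invertible in $\mathbf k$. Then $\rN[-1]$ is a Lie algebra object of $\rD(X)$, and the natural morphisms from $\rT(\rN[-1])$ to $\RHom^\ell_{\cO_Y}(\cO_X,\cO_X)$ and to $\RHom^r_{\cO_Y}(\cO_X,\cO_X)$ identify both objects with $\mathrm U(\rN[-1])$. Their restrictions to $\rS(\rN[-1])$ are isomorphisms.
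\end{maintheorem}

\subsection{Plan of the paper}

\begin{itemize}
\item[--] \S2 contains the algebraic tools.
\item[--] \S3 introduces the complexes that compare $X^{(k)}$ with $Y$, and proves a vanishing theorem for their transition maps.
\item[--] \S4 contains the proofs of Theorems \ref{main} and \ref{tame}.
\item[--] \S5 constructs the examples of Theorem \ref{sharp}.
\item[--] \S6 records the questions left open.
\end{itemize}

\section{Preliminary results of algebra}

\subsection{Morphisms that vanish in cohomology}

The first part of the next lemma is the usual ghost argument, which goes back to Kelly \cite{Ke}. The second part is responsible for the factor $1/2$ in our bounds.

\begin{lemma}\label{ghost}
Let $L\to K\xrightarrow{\varphi}K'\to L[1]$ be a distinguished triangle in the derived category $\rD$ of an abelian category. Let $a\colon P\to K$ be a morphism with $P$ in $\rD^{\leq t}$.
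\begin{enumerate}
\item[(i)] If all maps $\rH^j(L)\to\rH^j(K)$ are epimorphisms, $\varphi a$ factors through an object of $\rD^{\leq t-1}$.
\item[(ii)] If they are split epimorphisms, $\varphi a$ factors through an object of $\rD^{\leq t-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $P=\tau^{\leq t}K$. In case (i), put $L'=\tau^{\leq t}L$. In case (ii), choose a section in degree $t$, and let $L'\subset\tau^{\leq t}L$ be obtained by keeping, in degree $t$, only the cycles whose class lies in the image of this section. The composition $L'\to P\to K'$ vanishes, so $\varphi a$ factors through the cone of $L'\to P$. In case (i), $L'\to P$ is onto on $\rH^t$. In case (ii), it is an isomorphism on $\rH^t$ and onto on $\rH^{t-1}$. The cone therefore lies in $\rD^{\leq t-1}$, respectively in $\rD^{\leq t-2}$.
\end{proof}

\subsection{Sections up to homotopy}

\subsubsection{Obstructions}

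We use the standard obstruction theory for $A_\infty$ morphisms (\emph{see} \cite{LH}). An $A_n$-morphism between dg algebras $E'$ and $E$ over $\mathbf k$ is a family of maps $s_j\colon E'^{\otimes j}\to E$ of degree $1-j$, for $1\leq j\leq n$, such that the differential of $s_j$ is
\[
o_j=\sum_{i=1}^{j-1}\pm\, s_{j-1}\circ(\id^{\otimes i-1}\otimes\mathrm{mult}\otimes\id^{\otimes j-i-1})+\sum_{i=1}^{j-1}\pm\,\mathrm{mult}\circ(s_i\otimes s_{j-i}),
\]
with the signs of the bar construction. The equations of arity less than $j$ imply that $o_j$ is a cycle.

Let $p\colon E\to E'$ be a morphism of dg algebras. The mapping path algebra gives a factorization $E\to\widetilde E\to E'$ into a quasi-isomorphism and a surjection $\tilde p$, which is functorial in $E$.

\begin{definition}\label{defsec}
An \emph{$A_n$-section} of $p$ is an $A_n$-morphism from $E'$ to $\widetilde E$ such that $\tilde ps_1=\id$ and $\tilde ps_j=0$ for $j\geq2$.
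\end{definition}

\begin{lemma}\label{obstr}
\leavevmode
\begin{enumerate}
\item[(i)] The morphism $p$ has an $A_1$-section if and only if $\rH(p)$ is onto. It has an $A_2$-section if and only if $\rH(p)$ has a graded multiplicative section.
\item[(ii)] Let $E_1\to\cdots\to E_n\to E'$ be morphisms of dg algebras. Assume that $\rH(E_1)\to\rH(E')$ is onto, and that for $i<n$ the kernel of $\rH(E_i)\to\rH(E')$ maps to zero in $\rH(E_{i+1})$. Then $E_n\to E'$ has an $A_n$-section whose linear part comes from $\widetilde E_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions in (i) are clearly necessary. Assume that $\rH(p)$ is onto and put $J=\ker\tilde p$. Then $\rH(J)=\ker\rH(p)$. Since $\mathbf k$ is a field, every graded linear section of $\rH(p)$ is induced by a section $s_1$ of complexes.

Given an $A_{j-1}$-section, the cycle $o_j$ takes values in $J$. The section extends to arity $j$ as soon as $o_j\colon E'^{\otimes j}\to J$ is null-homotopic, that is, zero in cohomology. For $j=2$ this holds if $\rH(s_1)$ is multiplicative, which proves (i). In (ii), the maps $\rH(J_{j-1})\to\rH(J_j)$ vanish. An $A_{j-1}$-section for $E_{j-1}$ therefore extends to an $A_j$-section once it is pushed to $E_j$.
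\end{proof}

\subsubsection{Iterated extensions}

\begin{lemma}\label{twisted}
Let $\Psi$ be a dg functor between pretriangulated dg categories, and let $F$ be an object such that $\mathrm{End}(F)\to\mathrm{End}(\Psi F)$ has an $A_n$-section. Then, in the homotopy category, every iterated extension of $n+1$ shifts of $\Psi F$ is isomorphic to $\Psi M$ for some $M$ in the triangulated subcategory generated by $F$.
\end{lemma}

\begin{proof}
Put $E=\mathrm{End}(F)$ and $E'=\mathrm{End}(\Psi F)$. The extension is the convolution of a twisted complex \cite{BK}, given by a strictly triangular Maurer--Cartan matrix $a$ of size $n+1$ over $E'$. Matrix expressions involving more than $n$ copies of $a$ vanish. Hence $\sum_{j\leq n}\pm s_j(a,\dots,a)$ is a Maurer--Cartan matrix over $\widetilde E$ that lifts $a$. As $E\to\widetilde E$ is a quasi-isomorphism, the resulting twisted complex is homotopy equivalent to one defined over $E$. Take for $M$ the convolution of the latter.
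\end{proof}

\subsubsection{A splitting criterion}

\begin{lemma}\label{euler}
Let $\sA$ be a finite-dimensional graded algebra and $J$ a graded ideal of square zero. If $\sA$ is isomorphic as an algebra to $\mathrm{gr}\,\sA=\sA/J\oplus J$, then $\sA\to\sA/J$ has a graded multiplicative section.
\end{lemma}

\begin{proof}
The filtration $\sA\supset J\supset0$ induces a filtration on derivations, and $\mathrm{gr}\,\mathrm{Der}(\sA)$ embeds in $\mathrm{Der}(\mathrm{gr}\,\sA)$. By assumption both spaces have the same dimension. So the derivation of $\mathrm{gr}\,\sA$ equal to $0$ on $\sA/J$ and to $1$ on $J$ lifts to a derivation of $\sA$ preserving $J$. The component of degree zero of this lift is a derivation and a projector onto $J$. Its kernel is a graded subalgebra complementary to $J$.
\end{proof}

\subsection{A transvectant identity}\label{transv}

Fix $n,m\geq1$, and put $r=m-1$ and $g=2r$. Let $\Lambda$ be the complex exterior algebra on generators $\epsilon_{ia}$, where $1\leq i\leq g$ and $0\leq a\leq n$. With variables $x=(x_0,\dots,x_n)$, put
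\[
z=x_0+\tfrac12(x_1^2+\cdots+x_n^2),\qquad\nabla_i=\sum_a\epsilon_{ia}\frac{\partial}{\partial x_a},\qquad\nabla=\nabla_1\cdots\nabla_g.
\]
These operators act on $\Lambda\otimes\CC[x,z^{-1}]$. The $\nabla_i$ anticommute and have square zero. The following computation is an instance of Cayley's $\Omega$-process.

\begin{lemma}\label{omega}
The restriction of $(\nabla\circ z^{-1})^n\,\nabla(z^{nm+g})$ to the line $x_1=\cdots=x_n=0$ is a nonzero constant in $\Lambda$.
\end{lemma}

\begin{proof}
For Laurent polynomials $F_0,\dots,F_n$, consider
\[
\Phi=\nabla\big(F_n(z)\cdots\nabla\big(F_1(z)\,\nabla F_0(z)\big)\cdots\big).
\]
Let $\xi_j$ denote the gradient acting on the factor $F_j(z)$ alone. By the Leibniz rule, the successive copies of $\nabla$ act through $\xi_0$, $\xi_0+\xi_1$, \dots, $\xi_0+\cdots+\xi_n$. For each $i$, the $n+1$ copies of $\nabla_i$ contribute the determinant of these vectors. So $\Phi$ is a generator of the top degree of $\Lambda$ times
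\[
\det(\xi_0,\dots,\xi_n)^{2r}\,F_0(z)\cdots F_n(z).
\]

Let $\lambda_j$ denote differentiation of the function $F_j$. Taylor's formula gives
\[
F_j(z)=\exp\big(\tfrac12\lambda_j(x_1^2+\cdots+x_n^2)\big)F_j(x_0).
\]
On the line, our operator is therefore a polynomial $\Pi(\lambda_0,\dots,\lambda_n)$. To find it, give positive real values to the $\lambda_j$. The exponential above is then the moment generating function of $\sqrt{\lambda_j}(\gamma_{j1},\dots,\gamma_{jn})$, where the $\gamma_{ja}$ are independent standard Gaussian variables. Thus $\Pi$ is the expectation of the $2r$-th power of the determinant with rows
\[
\sqrt{\lambda_j}\,\big(\sqrt{\lambda_j},\gamma_{j1},\dots,\gamma_{jn}\big),\qquad0\leq j\leq n.
\]
Take the factors $\sqrt{\lambda_j}$ out, and rotate the first column onto a coordinate axis. This preserves the law of the other columns, so
\[
\Pi=c\,(\lambda_0\cdots\lambda_n)^r(\lambda_0+\cdots+\lambda_n)^r,\qquad c=\mathbb E\big[\det(\gamma_{ja})_{1\leq j,a\leq n}^{2r}\big]>0.
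\]
On the line, $\Phi$ is thus a nonzero multiple of $(F_0^{(r)}\cdots F_n^{(r)})^{(r)}$. If $F_0=z^{nm+2r}$ and $F_j=z^{-1}$ for $j\geq1$, the product $F_0^{(r)}\cdots F_n^{(r)}$ is a nonzero multiple of $z^{nm+r}z^{-nm}=z^r$.
\end{proof}

\section{Generalities on formal neighbourhoods}

\subsection{The comparison complexes}

\subsubsection{Setting}

We work with sheaves on the topological space $X$. Let $R$ be the restriction of the sheaf $\cO_Y$, and put $R_k=R/\cI^{k+1}$ and $A=R_0$. For a complex $\cF$ of $R$-modules, the bar complex
\[
B_k(\cF)=\bigoplus_{j\geq0}R_k\otimes_{\mathbf k}R^{\otimes_{\mathbf k}j}\otimes_{\mathbf k}\cF[j]
\]
represents $R_k\otimes^{\mathbb L}_R\cF$. If $\cF$ is a complex of $R_k$-modules, define $K_k(\cF)$ by the exact sequence
\begin{equation}\label{defK}
0\to K_k(\cF)\to B_k(\cF)\to\cF\to0.
\end{equation}
These functors are exact, and \eqref{defK} is compatible with the projections $R_{k+1}\to R_k$.

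We regard $K_k=K_k(A)$ as a complex of $R_k\otimes_{\mathbf k}A$-modules. It is bounded above and flat on the right, so that
\begin{equation}\label{kernel}
K_k(\cF)\simeq K_k\otimes_A^{\mathbb L}\cF\qquad\text{for $\cF$ in $\rD(X)$}.
\end{equation}
Its cohomology sheaves are $\mathcal H^{-j}(K_k)=\Tor^R_j(R_k,A)$ for $1\leq j\leq d$, and zero otherwise. The ring $R_k\otimes_{\mathbf k}A$ acts on them through the multiplication map to $A$.

\subsubsection{Cohomology sheaves}

Recall that $\cI^k/\cI^{k+1}=\rS^k\rN^*$, and that $\Tor_j^R(M,A)=M\otimes\Lambda^j\rN^*$ for any $A$-module $M$. Let $\delta$ be the Koszul differential of $\rS\rN^*\otimes\Lambda\rN^*$. The following description is classical (\emph{see} \cite{BE}).

\begin{lemma}\label{tor}
For $j\geq1$, the inclusion $\rS^k\rN^*\subset R_k$ induces an exact sequence
\[
\rS^{k-1}\rN^*\otimes\Lambda^{j+1}\rN^*\xrightarrow{\ \delta\ }\rS^k\rN^*\otimes\Lambda^j\rN^*\longrightarrow\Tor_j^R(R_k,A)\longrightarrow0.
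\]
In particular, $\Tor^R_j(R_{k+1},A)\to\Tor^R_j(R_k,A)$ vanishes. In characteristic zero, the image of $\delta$ is a direct summand of $\rS\rN^*\otimes\Lambda\rN^*$, globally on $X$.
\end{lemma}

\begin{proof}
Exactness is a local question. Resolve $A$ by a Koszul complex, tensor it with $R_k$, and filter the result by giving weight $a+j$ to $\cI^aR_k\otimes\Lambda^j$. The graded complex is $(\rS^{\leq k}\rN^*\otimes\Lambda\rN^*,\delta)$. The untruncated Koszul complex is exact in positive weight. So the homology of the truncated one is $A$ in degree and weight zero, together with the stated cokernel in degree $j\geq1$ and weight $k+j$. The further differentials of the spectral sequence lower the degree and raise the weight, so they vanish.

If $d_{\mathrm{dR}}$ is the $A$-linear de Rham differential, $\delta d_{\mathrm{dR}}+d_{\mathrm{dR}}\delta$ equals $w$ in weight $w$. In characteristic zero, $w^{-1}\delta d_{\mathrm{dR}}$ is then a projector onto the image of $\delta$ in weight $w>0$.
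\end{proof}

\subsubsection{Quantized cycles}\label{quant}

Let $\sigma$ be a quantization. It makes $0\to\rN^*\to R_1\to A\to0$ a sequence of $R_1\otimes_{\mathbf k}A$-modules, whose class we denote by $\Delta_1$. Following \cite[\S4.1]{CG}, we put
\[
\Delta_0=\id,\qquad\Delta_{p}=(\Delta_1\otimes\id)\circ\Delta_{p-1}\colon A\longrightarrow(\rN^*[1])^{\otimes p}
\]
in $\rD(R_1\otimes_{\mathbf k}A)$. Locally, the components of $\Delta_1$ are represented over $R$ by the $d$ contraction operators of the Koszul resolution of $A$. For an $A$-module $M$, the map induced by $\Delta_p$ on $\Tor_j^R(M,A)$ is therefore, up to sign, the comultiplication
\begin{equation}\label{comult}
M\otimes\Lambda^j\rN^*\longrightarrow M\otimes\Lambda^{j-p}\rN^*\otimes(\rN^*)^{\otimes p}.
\end{equation}

\subsection{The vanishing theorem}

\begin{theorem}\label{vanish}
For every $k\geq0$, the morphism $K_{k+e}\to K_k$ is zero in $\rD(R_{k+e}\otimes_{\mathbf k}A)$.
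\end{theorem}

\begin{proof}
We treat the three lines of the table in turn.

\smallskip\noindent\textbf{Case A: $e=d$.}
The map $K_{l+1}\to K_l$ is onto, and its kernel $L$ is the bar complex of $\rS^{l+1}\rN^*\otimes_R^{\mathbb L}A$. By Lemma \ref{tor}, $L\to K_{l+1}$ is onto on cohomology sheaves. Start from the identity of $K_{k+e}$, which lies in $\rD^{\leq-1}$, and apply Lemma \ref{ghost} (i) $e$ times. The morphism $K_{k+e}\to K_k$ factors through an object of $\rD^{\leq-1-d}$. It vanishes because $K_k$ lies in $\rD^{\geq-d}$.

\smallskip\noindent\textbf{Case B: $e=\lceil d/2\rceil$.}
In characteristic zero, Lemma \ref{tor} shows that these surjections split as maps of $A$-modules, hence as maps of bimodules. By Lemma \ref{ghost} (ii), the morphism factors through an object of $\rD^{\leq-1-2e}$, and $2e+1>d$.

\smallskip\noindent\textbf{Case C: $e=1$.}
For $1\leq j\leq d$, we construct an $A$-module $M_j$ and a morphism $h_j\colon K_k\to M_j[j]$ that is a split injection on $\mathcal H^{-j}$ and vanishes on $K_{k+1}$. This suffices: composing the $h_j$ with retractions gives an isomorphism $K_k\to\bigoplus_j\mathcal H^{-j}(K_k)[j]$ that vanishes on $K_{k+1}$.

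If $k\geq1$, put $M=(\rN^*)^{\otimes j-1}$ and let $h_j$ be the composition
\[
K_k\xrightarrow{K_k(\Delta_{j-1})}K_k(M)[j-1]\longrightarrow\Tor_1^R(R_k,M)[j]=\rS^{k+1}\rN^*\otimes M[j].
\]
It is compatible with the transition maps in $k$, and these vanish on $\Tor_1$. So $h_j$ vanishes on $K_{k+1}$. By \eqref{comult} and Lemma \ref{tor}, $\mathcal H^{-j}(h_j)$ is induced, up to sign, by
\[
\rS^k\rN^*\otimes\Lambda^j\rN^*\xrightarrow{\ \delta\ }\rS^{k+1}\rN^*\otimes\Lambda^{j-1}\rN^*\subset\rS^{k+1}\rN^*\otimes M.
\]
It identifies $\Tor_j^R(R_k,A)$ with the image of $\delta$, which is a direct summand.

If $k=0$, put $M=(\rN^*)^{\otimes j}$ and let $h_j$ be the composition
\[
K_0\longrightarrow B_0(A)\xrightarrow{B_0(\Delta_j)}B_0(M)[j]\longrightarrow M[j].
\]
On $\mathcal H^{-j}$ this is the split injection $\Lambda^j\rN^*\to M$. The counit $B_1\to\id$ is natural on $\rD(R_1\otimes_{\mathbf k}A)$. Hence the restriction of $h_j$ to $K_1$ equals $K_1\to B_1(A)\to A\xrightarrow{\Delta_j}M[j]$, which is zero.
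\end{proof}

\section{The Ext algebras}

\subsection{Structure theorem}

We take for $E^{(k)}$ the endomorphism algebra of $\cO_X$ in the dg quotient \cite{Dr} of complexes on $X^{(k)}$ by acyclic ones. Push-forward is exact, so it gives compatible morphisms of dg algebras $E^{(k)}\to E^{(k+1)}\to E^{(\infty)}$.

\begin{proof}[Proof of Theorem \ref{main}]
(i) By adjunction, $\Hom_{X^{(k)}}(B_k(\cF),\cG)=\Hom_Y(\cF,\cG)$. So \eqref{defK} gives exact sequences
\[
\Hom_{X^{(k)}}(K_k(\cF)[1],\cG)\to\Hom_{X^{(k)}}(\cF,\cG)\to\Hom_Y(\cF,\cG)\to\Hom_{X^{(k)}}(K_k(\cF),\cG),
\]
which form a direct system in $k$. By \eqref{kernel} and Theorem \ref{vanish}, the transition from $k$ to $k+e$ is zero on the two outer terms. The right-hand term, with $k=0$, gives the surjectivity. The left-hand term gives the statement about kernels.

(ii) Given $a\in\Hom_Y(\cF,\cG)$, lift it to $X^{(e)}$ and let $s(a)$ be the image of the lift on $X^{(2e)}$. By (i), this does not depend on the lift. It is the only possible factorization, and $s(a)$ maps to $a$. A composition of lifts is a lift of the composition, so $s$ respects composition and the morphisms coming from $\rD(X)$. Now
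\[
\Hom_{X^{(k)}}(\cF,\cG)=\Hom_X(\cF,\cU^{(k)}\cG),
\]
and the product of the monad $\cU^{(k)}$ corresponds to composition on the left-hand side. By the Yoneda lemma, $s$ is a morphism of monads. Taking shifts of $\cO_X$ for $\cF$ and $\cG$ gives the last assertion.

(iii) By (i), Lemma \ref{obstr} (ii) applies to $E^{(e)}\to E^{(2e)}\to\cdots\to E^{(ne)}\to E^{(\infty)}$.
\end{proof}

\begin{corollary}\label{determ}
Let $n\geq2$. If two embeddings of $X$ as a cycle, in $Y$ and in $Y'$, have isomorphic neighbourhoods of order $ne$, there is an $A_n$-morphism
\[
\mathrm{RHom}_Y(\cO_X,\cO_X)\longrightarrow\mathrm{RHom}_{Y'}(\cO_X,\cO_X)
\]
that induces an isomorphism of Ext algebras.
\end{corollary}

\begin{proof}
Compose the $A_n$-section for $Y$ with the projection of the path algebra to $E^{(ne)}$, and then with the push-forward to $Y'$. In cohomology, this map lifts a class to $\sA^{(e)}$ and pushes it to $Y'$. It is bijective, since both Ext algebras are the quotient of $\sA^{(e)}$ by the kernel of $\sA^{(e)}\to\sA^{(2e)}$.
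\end{proof}

\subsection{Tame quantized cycles}

\subsubsection{The quadratic relation}

We now assume the hypotheses of Theorem \ref{tame}. Put $\fn=\rN[-1]$ and $\rT=\rT(\fn)$. We let $\rD(X)$ act on $\rD(X^{(1)})$ by tensor product through $\sigma^*$. If $\cF$ is perfect and $a\colon\cF\to\rT$ has finitely many components $a_p$, put
\[
\langle a\rangle=\sum_pa_p^*\circ\Delta_p\in\Hom_{X^{(1)}}(\cO_X,\cF^*).
\]
The definition of $\Delta_p$ gives, for the concatenation product,
\begin{equation}\label{concat}
\langle a\cdot b\rangle=(\langle a\rangle\otimes\id)\circ\langle b\rangle.
\end{equation}
Morphisms from $\cF$ to $\RHom^\ell_{\cO_Y}(\cO_X,\cO_X)$ are elements of $\Hom_Y(\cO_X,\cF^*)$, and morphisms from $\cF$ to $\RHom^r_{\cO_Y}(\cO_X,\cO_X)$ are elements of $\Hom_Y(\cF,\cO_X)$. In these terms, the two natural morphisms $\pi^\ell,\pi^r$ of Theorem \ref{tame} are given by
\[
\pi^\ell\circ a=\langle a\rangle,\qquad\pi^r\circ a=\mathrm{ev}\circ(\langle a\rangle\otimes\id_{\cF}).
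\]
By \S\ref{quant}, both induce the projections $\rN^{\otimes j}\to\Lambda^j\rN$ on cohomology sheaves, up to sign. Let $\iota$ be the inclusion in $\rT$ of the summand $\rS(\fn)=\bigoplus_{j\leq d}\Lambda^j\rN[-j]$. Then $\pi^\ell\iota$ and $\pi^r\iota$ are isomorphisms.

The next lemma is the geometric input of \cite[\S5.1.2]{CG}. We give the argument to show that it does not use smoothness.

\begin{lemma}\label{relation}
There is an antisymmetric bracket $[\,,]\colon\fn\otimes\fn\to\fn$ with the following property. Put $\rho=\mathrm{incl}-\frac12[\,,]\colon\Lambda^2\fn\to\rT$, and let $\mu\colon\rT\otimes\Lambda^2\fn\otimes\rT\to\rT$ be $\id\cdot\rho\cdot\id$. Then $\pi^\ell\mu=0$ and $\pi^r\mu=0$.
\end{lemma}

\begin{proof}
Consider two extensions of $\rN^*$ by $\rS^2\rN^*$ on $X^{(1)}$: the sheaf $\cI/\cI^3$, and the push-out of $\sigma^*\rN^*$ along $\mathrm{mult}\colon\rN^*\otimes\rN^*\to\rS^2\rN^*$. The ideal $\cI$ acts on both through $\mathrm{mult}$, so their Baer difference is an extension of $\cO_X$-modules. Let $\alpha$ be its class; it is also the class of $\sigma_*(\cI/\cI^3)$.

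On $X^{(2)}$, the morphism $\Delta_1$ lifts to $\cI/\cI^3[1]$, so its composition with the class of $\cI/\cI^3$ vanishes. Up to sign, this composition is $\mathrm{mult}\circ\Delta_2\pm\alpha\circ\Delta_1$. It equals $\langle\rho\rangle$ for the bracket $\mp2\alpha^*$.

By tameness and the projection formula, $\langle\rho\rangle\otimes\id_{\cF}$ vanishes on $X^{(2)}$ whenever $\cF$ is a tensor product of copies of $\fn$, $\fn^*$ and $\Lambda^2\fn$. By \eqref{concat}, every component of $\pi^\ell\mu$ and of $\pi^r\mu$ factors through such a morphism.
\end{proof}

\subsubsection{The enveloping algebra}

\begin{proof}[Proof of Theorem \ref{tame}]
We claim that $\id_{\rT}=\iota u+\mu v$ for some morphisms $u$ and $v$, which we construct on $\fn^{\otimes j}$ by induction on $j$.

For $j\leq d+1$, let $\pi_j\in\mathbf k[\mathfrak S_j]$ be the symmetrizer and let $\tau_i$ be the simple transpositions. The $1-\tau_i$ generate the augmentation ideal as a right ideal, so $1=\pi_j+\sum_i(1-\tau_i)a_i$ for some $a_i$ (as in \cite[Lemma 2.1]{CG}). As a morphism from $\fn^{\otimes j}$ to $\rT$, the element $\pi_j$ factors through $\iota$, and it is zero if $j=d+1$. Each $1-\tau_i$ is the sum of a morphism factoring through $\mu$ and a morphism factoring through $\fn^{\otimes j-1}$, to which the induction hypothesis applies. For $j>d+1$, use the identity in $\mathbf k[\mathfrak S_{d+1}]$ on the first $d+1$ factors. This proves the claim.

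Let $\pi$ be $\pi^\ell$ or $\pi^r$, and identify its target with $\rS(\fn)$ through $\pi\iota$. Lemma \ref{relation} gives $u=\pi$, so
\[
\pi\iota=\id,\qquad\pi\mu=0,\qquad\id-\iota\pi=\mu v.
\]
Thus $\pi$ is a cokernel of $\mu$, and remains so after tensoring with any object. The product of $\rT$ therefore descends along $\pi$. An algebra morphism out of $\rT$ factors through $\pi$, necessarily uniquely, if and only if it kills $\rho$. This is the universal property of $\mathrm U(\fn)$. Finally, $\fn$ is a direct summand of this associative algebra and its bracket is the commutator, so the Jacobi identity holds.
\end{proof}

\section{Optimality}

We use the notation of \S\ref{transv}. We shall construct a cycle of codimension $2m-1$, and an iterated extension of $n+1$ shifts of $\cO_X$ that is not annihilated by a function vanishing to order $nm$ along $X$.

\subsection{A family of cycles}

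\subsubsection{Construction}

Let $C$ be a complex elliptic curve and let $P_1\to C$ be a nontrivial $\mathbb G_a$-torsor. We use the classical equality
\begin{equation}\label{acyclic}
\mathrm R\Gamma(P_1,\cO)=\CC.
\end{equation}
To see it, filter the direct image of $\cO_{P_1}$ by the degree along the fibres. Each graded piece is $\cO_C$. The connecting map $\rH^0(\mathrm{gr}_j)\to\rH^1(\mathrm{gr}_{j-1})$ is $j$ times the class of the torsor, so it is bijective for $j\geq1$.

The vector group $G=\Hom(\CC^g,\CC^{n+1})$ acts on $\mathbb A^{n+1}\times\mathbb A^g$ by $\gamma\cdot(x,y)=(x+\gamma y,y)$. This action extends to $\mathbb P^{n+1}\times\mathbb A^g$, and it is trivial where $y=0$. Put $l=2(nm+g)$ and
\[
V=\big\{v\in(y_1,\dots,y_g,z)^{nm}\subset\CC[x,y]\ :\ \deg v\leq l\big\}.
\]
This is a finite-dimensional representation of $G$. Let $\overline V$ be its projective completion. Choose coordinates on $G$, so that $P=P_1^{\dim G}$ is a $G$-torsor over $C^{\dim G}$, and define
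\[
Y=P\times^G\big(\overline V\times\mathbb P^{n+1}\times\mathbb A^g\big),\qquad Y^\circ=P\times^G\big(V\times\mathbb A^{n+1}\times\mathbb A^g\big).
\]
The $y_i$ are functions on $Y$, with zero locus $Z=(P\times^G\overline V)\times\mathbb P^{n+1}$. Put $Z^\circ=Z\cap Y^\circ$. The closure $Q$ of $\{z=0\}$ in $\mathbb P^{n+1}$ is a smooth quadric, and
\[
X=(P\times^G\overline V)\times Q\subset Z
\]
is a smooth irreducible projective variety of codimension $g+1=2m-1$ in $Y$.

The invariant function $f(v,x,y)=v(x,y)$ defines an element of $\rH^0(Y^\circ,\cI^{nm})$. Let $\mathcal L$ be the line bundle on $Y$ induced by $\cO(1,l)$; it is trivialized on $Y^\circ$ by the equations of the hyperplanes at infinity. Then $f$ extends to a section of $\mathcal L$. Since $X\cap Y^\circ$ is dense in $X$, this section lies in $\cI^{nm}\mathcal L$.

\subsubsection{Cohomology}

The Lie algebra $\fg$ of $G$ has a basis acting on $\CC[x,y]$ by the operators $y_i\,\partial/\partial x_a$. We identify the dual basis with the $\epsilon_{ia}$, so that $\Lambda=\Lambda\fg^*$. For a rational $G$-module $F$, the associated sheaf on $C^{\dim G}$ is resolved by the relative de Rham complex $\Lambda\otimes\cO_P\otimes F$. By \eqref{acyclic} and the K\"unneth formula, its cohomology is computed by the Chevalley--Eilenberg complex $\Lambda\otimes F$. In particular, $\rH^*(Y^\circ,\cO)$ is computed by
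\begin{equation}\label{CE}
\Big(\Lambda\otimes\CC[V]\otimes\CC[x,y],\ d_V+\sum_iy_i\nabla_i\Big),
\end{equation}
where $d_V$ is the differential for $\CC[V]$. Setting $y=0$ gives
\[
\rH^*(Z^\circ,\cO)=\rH^*(\fg,\CC[V])\otimes\CC[x].
\]
The operators $z$ and $\nabla_i$ act on this space.

\begin{lemma}\label{chi}
There is a linear map $\chi\colon\rH^*(Z^\circ,\cO)\to\Lambda\otimes\CC[x]$ that commutes with $z$ and $\nabla$, and sends $f_{|Z}$ to $\nabla(z^{nm+g})$.
\end{lemma}

\begin{proof}
The derivatives of order $g$ of $z^{nm+g}$ lie in $V$, so $c=\nabla(z^{nm+g})$ belongs to $\Lambda\otimes V$. The differential of this complex is $\sum_iy_i\nabla_i$, and $\nabla_i\nabla=0$, so $c$ is a cocycle. Project $\CC[V]$ onto its linear part $V^*$, multiply on the right by $c$, and contract $V^*$ with $V$. This gives a $\Lambda$-linear map $\rH^*(\fg,\CC[V])\to\rH^*(\fg,\CC)=\Lambda$. Let $\chi$ be its tensor product with $\CC[x]$. Since $f_{|Z}\in V^*\otimes\CC[x]$ is the map $v\mapsto v(x,0)$, its image is $\nabla(z^{nm+g})$.
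\end{proof}

\subsection{Complexes that do not descend}

The top term of the Koszul resolution of $\cO_Z$ defines a Gysin morphism $\cO_Z\to\cO_Y[g]$. The rational function $z^{-1}$ on $Z$ has a simple pole along $X$ and no other pole. We can therefore define
\[
\theta\colon\cI\longrightarrow\cO_Z(-X)\xrightarrow{\ z^{-1}\ }\cO_Z\longrightarrow\cO_Y[g].
\]

\begin{lemma}\label{gysin}
Let $a\in\rH^*(Y^\circ,\cI)$ be homogeneous, with image $b$ in $\rH^*(Y^\circ,\cO)$. There is $a'\in\rH^*(Z^\circ,\cO)$ such that $b_{|Z}=za'$ and $(\theta a)_{|Z}=\pm\nabla a'$.
\end{lemma}

\begin{proof}
Let $a'$ be the image of $a$ under the first two arrows of $\theta$, so that $b_{|Z}=za'$. The composition $\cO_Z\to\cO_Y[g]\to\cO_Z[g]$ is, up to sign, the product of the $g$ contraction operators of the Koszul resolution. The $i$-th one represents the self-extension $\cO_Y/(y_i^2,\ y_j:j\neq i)$ of $\cO_Z$. By \eqref{CE}, the connecting map of this extension is $\nabla_i$.
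\end{proof}

We define objects $\cM_j$ of $\rD(Y)$ and morphisms $\iota_j\colon\cO_Y\to\cM_j$ by induction. Let $\iota_0$ be the projection onto $\cM_0=\cO_X$. For $j\geq1$, put
\[
\cM_j=\mathrm{cone}\Big(\cI\xrightarrow{(\mathrm{incl},\ \iota_{j-1}\theta)}\cO_Y\oplus\cM_{j-1}[g]\Big),
\]
and let $\iota_j$ be induced by the first summand. The octahedral axiom gives distinguished triangles $\cM_{j-1}[g]\to\cM_j\to\cO_X\xrightarrow{+1}$. So $\cM_n$ is an iterated extension of $n+1$ shifts of $\cO_X$.

\begin{proposition}\label{acts}
The function $f$ does not annihilate $\rH^0(Y^\circ,\cM_n)$.
\end{proposition}

\begin{proof}
Otherwise $\iota_n(f)=f\iota_n(1)=0$. Suppose that $j\geq1$ and that $b\in\rH^*(Y^\circ,\cO)$ satisfies $\iota_j(b)=0$. The exact sequence of the cone shows that $b$ is the image of a class $a\in\rH^*(Y^\circ,\cI)$ with $\iota_{j-1}(\theta a)=0$. Starting from $b_0=f$, we obtain in this way classes $b_0,\dots,b_n$ with $\iota_0(b_n)=0$. By Lemmas \ref{chi} and \ref{gysin},
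\[
\chi(b_{n|Z})=\pm(\nabla\circ z^{-1})^n\,\nabla(z^{nm+g}).
\]
Since $b_n$ restricts to zero on $X\cap Y^\circ$, the left-hand side is divisible by $z$ in $\Lambda\otimes\CC[x]$. This contradicts Lemma \ref{omega}.
\end{proof}

Let $L$ be the total space of $\mathcal L$. We embed $Y$ in $L$ as the zero section, so that $X$ has codimension $2m$ in $L$.

\begin{proof}[Proof of Theorem \ref{sharp} (i)]
Let $m=\lceil d/2\rceil$. Consider $X$ in $Y$ if $d$ is odd, and in $L$ if $d$ is even. If $E^{(k)}\to E^{(\infty)}$ has an $A_n$-section, Lemma \ref{twisted} shows that $\cM_n$ is the push-forward of a complex on $X^{(k)}$. For $k<nm$, the function $f$ vanishes on the part of $X^{(k)}$ lying over $Y^\circ$. It then annihilates $\rH^0(Y^\circ,\cM_n)$, contrary to Proposition \ref{acts}. The reformulations for $n=1,2$ are given by Lemma \ref{obstr} (i).
\end{proof}

\subsection{Non-isomorphic Ext algebras}

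\begin{proof}[Proof of Theorem \ref{sharp} (ii)]
Take $n=2$ and $d=2m$. Let $\mathbb G_a$ act on $L$ by translating the fibres by the multiples of the section $f$, and put
\[
Y'=P_1\times^{\mathbb G_a}L,\qquad Y''=C\times L.
\]
As $f$ vanishes to order $2m$ along $X$, the action is trivial on the neighbourhood $X_L^{(2m-1)}$ of $X$ in $L$. Hence $C\times X$ embeds with codimension $d$ in both $Y'$ and $Y''$, with the same neighbourhood $C\times X_L^{(d-1)}$ of order $d-1$.

Let $\sA'$ and $\sA''$ be the two Ext algebras, and put $\sB=\Ext^*_L(\cO_X,\cO_X)$. All three are finite-dimensional, and $\sA''=\rH^*(C,\cO)\otimes\sB$. Assume that $\sA'\simeq\sA''$.

\smallskip\noindent\textbf{Step 1: restriction to a fibre has a multiplicative section.}
The relative Ext sheaves of $\cO_{C\times X}$ for $Y'\to C$ form a sheaf of algebras $\mathcal E$, which each local trivialization of $P_1$ identifies with $\cO_C\otimes\sB$. Since $C\times X_L^{(m)}$ is contained in $Y'$, there is a global morphism
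\[
\cO_C\otimes\Ext^*_{X_L^{(m)}}(\cO_X,\cO_X)\longrightarrow\mathcal E.
\]
In every trivialization it is induced by the same surjection onto $\sB$ (Theorem \ref{main} (i)). Thus $\mathcal E=\cO_C\otimes\sB$. The Leray spectral sequence is multiplicative and has two columns, so it gives a square zero extension
\[
0\to\rH^1(C,\cO)\otimes\sB[-1]\to\sA'\to\sB\to0
\]
with associated graded algebra $\sA''$. The last map is the derived restriction to a fibre. By Lemma \ref{euler}, it has a graded multiplicative section.

\smallskip\noindent\textbf{Step 2: the complex $\cM_2$ is invariant under translation.}
Let $q\colon P_1\times L\to Y'$ be the quotient map. Fix $p\in P_1$ and identify $L$ with a fibre of $Y'$ by $q(p,-)$. Derived restriction to this fibre is given by a dg functor on K-flat complexes. By Lemmas \ref{obstr} (i) and \ref{twisted}, $\cM_2$ is the restriction of an object $\cM$ of the triangulated subcategory generated by $\cO_{C\times X}$.

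By \eqref{acyclic}, pull-back along $\mathrm{pr}\colon P_1\times L\to L$ is fully faithful on perfect complexes. Since $q^*\cO_{C\times X}=\mathrm{pr}^*\cO_X$, the object $q^*\cM$ is a pull-back from $L$. Its restrictions to all the slices $\{p'\}\times L$ are therefore isomorphic. Taking $p'$ in the $\mathbb G_a$-orbit of $p$, we obtain $\cM_2\simeq\psi^*\cM_2$, where $\psi$ is the translation by $f$.

\smallskip\noindent\textbf{Step 3: the contradiction.}
Let $w$ be the fibre coordinate of $L$ over $Y^\circ$. It annihilates $\cM_2$, which is pushed forward from the zero section. So $\psi^*w=w+f$ annihilates $\psi^*\cM_2$. By Step 2, both $w$ and $w+f$ annihilate $\rH^0(Y^\circ,\cM_2)$. Hence so does $f$, which contradicts Proposition \ref{acts}.
\end{proof}

\section{Conclusion and perspectives}

\subsection{Characteristic zero}

By Theorems \ref{main} and \ref{sharp}, the least $k$ such that $E^{(k)}\to E^{(\infty)}$ has an $A_n$-section for all cycles of codimension $d$ is exactly $n\lceil d/2\rceil$.

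One can ask for less, namely that $X^{(k)}$ determine the abstract isomorphism class of the Ext algebra. For even $d$, the least such $k$ is $d$, by Corollary \ref{determ} and Theorem \ref{sharp} (ii). For odd $d$, order $d+1$ suffices, but we have not proved that it is needed in this weaker sense.

\subsection{Positive characteristic}

We do not claim that the order $nd$ is optimal in characteristic $p$. The proof of the bound $n\lceil d/2\rceil$ uses the characteristic only to split the Koszul complexes in Lemma \ref{tor}, and this splitting can fail only in weights divisible by $p$. It would be interesting to find the exact order as a function of $n$, $d$ and $p$.

\end{document}
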